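\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\al}{\omega_1}
\newcommand{\res}{{\restriction}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\PID}{\mathrm{PID}}
\newcommand{\MRP}{\mathrm{MRP}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\lex}{<_{\mathrm{lex}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hht}{ht}

\title{Almost Suslin trees and Shelah's basis conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shelah's conjecture is the statement that every Aronszajn line contains a Countryman line. We prove in $\ZFC$ that it fails whenever there is an almost Suslin tree, and that together with either the P-ideal dichotomy or the Mapping Reflection Principle it implies that all Aronszajn trees are special. The main step starts from any non-special Aronszajn tree which is special on an uncountable set of levels. It produces $2^{\aleph_1}$ pairwise incompatible Countryman lines, and $2^{\aleph_1}$ pairwise incompatible Aronszajn lines with no Countryman suborder. In particular, both families exist under $\PFA(T^*)$, for every choice of $T^*$.
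\end{abstract}

\maketitle

An uncountable linear order is an \emph{Aronszajn line} if it contains no copy of $\al$, of $\al^*$, or of an uncountable set of reals. It is a \emph{Countryman line} if its square is a union of countably many chains in the product order. Two lines are \emph{compatible} if they have isomorphic or anti-isomorphic uncountable suborders. Shelah \cite{Sh76} constructed a Countryman line and conjectured that the following statements are consistent.
\begin{enumerate}[(A)]
\item Every Aronszajn line contains a Countryman line.
\item Any two Countryman lines are compatible.
\end{enumerate}
Both follow from the Proper Forcing Axiom ($\PFA$). For (B) this is due to Todorcevic (see \cite{KMM} for the history). For (A) it is due to Moore \cite{Mo06}, who thereby obtained a five element basis for the uncountable linear orders. Krueger and Moore \cite{KM} have since weakened the hypothesis to bounded $\PFA$, and Krueger and Martinez Mendoza \cite{KMM} have made (B) consistent with the continuum hypothesis. In all of these models every Aronszajn tree is special.

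Another line of work asks how much of $\PFA$ survives when an Aronszajn tree is kept non-special. Let $T^*$ be \emph{almost Suslin}, meaning that it is Aronszajn and none of its antichains meets stationarily many levels. Krueger \cite{Kr20} formulated a forcing axiom $\PFA(T^*)$ which preserves this property, and derived from it Suslin's Hypothesis and the P-ideal dichotomy ($\PID$). Mart\'inez-Ranero and Polymeris \cite{MP} added the Open Graph Axiom and the club-isomorphism of all normal special Aronszajn trees.\footnote{The paper \cite{MP} also derives the Mapping Reflection Principle from $\PFA(T^*)$. We could not verify that argument, since the set $F$ given by the second alternative of its key lemma need not belong to the elementary submodel. Nothing below depends on it.} One would like to know whether the structure theory of Aronszajn lines can be added too, for this axiom or for another of its kind.

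We show that $\ZFC$ itself stands in the way. Call an Aronszajn tree \emph{level-special} if its restriction to some uncountable set of levels is special. Every $\mathbb R$-embeddable Aronszajn tree is of this kind. From a level-special tree which is not special we construct $2^{\aleph_1}$ pairwise incompatible Countryman lines, and $2^{\aleph_1}$ pairwise incompatible Aronszajn lines without Countryman suborders (Theorem \ref{thm:main}). So each of (A) and (B) implies that all $\mathbb R$-embeddable Aronszajn trees are special.

We deduce that any almost Suslin tree yields a counterexample to (A) (Theorem \ref{thm:almost}), which extends the classical fact for Suslin trees. We then prove that, under either $\PID$ or the Mapping Reflection Principle ($\MRP$), statement (A) implies that \emph{every} Aronszajn tree is special (Theorem \ref{thm:all}). Thus no axiom which implies one of these two principles and keeps an Aronszajn tree non-special can coexist with (A), or with a five element basis.

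Counterexamples to (A) were previously obtained from Suslin lines, from a weak form of club guessing \cite{Mo08}, and in consistency results such as \cite{Pe}. Large families of incompatible Countryman lines were obtained from $\diamondsuit$ \cite{Sh76} and in particular models of Martin's Axiom \cite{MT,Po}. The closest construction is Moore's \cite{Mo08}, from which we take the idea of ordering a tree of walks by means of labels placed on the ladders. Here no guessing principle is assumed, and both the ladders and the labels are read off from the given tree.

Section \ref{sec:pre} collects the background. Section \ref{sec:coh} associates a coherent sequence with a non-special level-special tree, and Section \ref{sec:lines} builds the two families of lines from it. Section \ref{sec:sub} treats arbitrary Aronszajn trees. There we also show that the step which uses $\PID$ or $\MRP$ is not provable in $\ZFC$.

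\section{Preliminaries}\label{sec:pre}

Let $T$ be an Aronszajn tree. We write $T_\alpha$ for its $\alpha$-th level, $t\res\xi$ for the node of height $\xi$ below or equal to $t$, and $T\res A$ for $\bigcup_{\alpha\in A}T_\alpha$. A \emph{subtree} is an uncountable downwards closed subset, so it meets every level. A subset of $T$ is \emph{special} if it is a countable union of antichains. Equivalently, it carries a map into $\omega$ which is injective on chains.

\begin{definition}
An Aronszajn tree $T$ is \emph{level-special} if $T\res A$ is special for some uncountable $A\subseteq\al$.
\end{definition}

If $f:T\to\mathbb R$ is strictly increasing, then $T$ is level-special. Indeed, assign to each $t\in T_{\alpha+1}$ a rational strictly between $f(t\res\alpha)$ and $f(t)$. This assignment is injective on chains.

Fix a map $g:T\to\omega$ which is injective on each level. Comparing the sequences $\langle g(t\res\xi):\xi\le\hht(t)\rangle$ lexicographically gives a linear order $\lex$ on $T$. If $s\ne t$ have the same height, $s\le_Ts'$ and $t\le_Tt'$, then $s\lex t$ iff $s'\lex t'$. We use the standard fact that an uncountable subset of a lexicographically ordered Aronszajn tree is an Aronszajn line \cite[Section 5]{To84}.

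The following notion and lemma are a form of Shelah's $S$-st-specialization \cite[Chapter IX]{Sh98} and of Todorcevic's pressing down lemma for trees \cite{To81}. We include the proof.

\begin{definition}
A \emph{selector} of $T$ is a sequence $x=\langle x_\delta:\delta<\al\rangle$ with $x_\delta\in T_\delta$. A set $S\subseteq\al$ is \emph{$x$-null} if there are a club $C$ and a regressive map $h$ on $S\cap C$ such that $h(\alpha)\ne h(\delta)$ whenever $\alpha,\delta\in S\cap C$ and $x_\alpha<_Tx_\delta$. Otherwise $S$ is \emph{$x$-positive}.
\end{definition}

\begin{lemma}\label{lem:ideal}
Let $T$ be an Aronszajn tree.
\begin{enumerate}[{\rm (i)}]
\item For each selector $x$, the $x$-null sets include the nonstationary sets and are closed under subsets, countable unions and diagonal unions.
\item If $S$ is $x$-positive, then $\{x_\delta:\delta\in S\}$ is not special. In particular, $x_\alpha<_Tx_\delta$ for some $\alpha<\delta$ in $S$.
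\item If $T$ is not special, then $\al$ is $x$-positive for some selector $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) it is enough to treat diagonal unions. Suppose that $C_\xi,h_\xi$ witness that $S_\xi$ is null, and that each $\delta\in S$ lies in $S_{\xi(\delta)}$ for some $\xi(\delta)<\delta$. Let $C$ consist of the members of the diagonal intersection of the $C_\xi$ which are closed under a fixed pairing function. For $\delta\in S\cap C$, let $h(\delta)$ code $(\xi(\delta),h_{\xi(\delta)}(\delta))$. Then $C,h$ witness that $S$ is null. For (ii), note that a map into $\omega$ is regressive on the infinite ordinals.

For (iii), choose selectors $x^n$ $(n<\omega)$ which together cover $T$. Suppose that $\al$ is null for each of them, as witnessed by maps $h_n$ and a common club $C$. Let $t$ have height $\delta>0$, and fix $n(t)$ with $t=x^{n(t)}_\delta$. If $\delta\in C$, put $f(t)=t\res h_{n(t)}(\delta)$ and $m(t)=0$. If $\delta\notin C$, let $\gamma=\sup(C\cap\delta)$ and put $f(t)=t\res\gamma$. In this case let $m(t)>0$ be the index of $\delta$ in a fixed enumeration of the countably many ordinals outside $C$ which give the same $\gamma$. Then $f(t)<_Tt$, and comparable nodes with the same values of $f$, $n$ and $m$ are equal.

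Iterating $f$ gives a finite sequence $t=t_0>_T\dots>_Tt_k$ with $t_k\in T_0$. Colour $t$ by $\langle(n(t_i),m(t_i)):i<k\rangle$. If $t\le_Tt'$ have the same colour, then $t_k=t'_k$, and downward induction gives $t_i=t'_i$ for all $i$. Hence $T$ is special.
\end{proof}

By (i), Fodor's lemma holds for positive sets. By Ulam's theorem, every positive set can be split into $\aleph_1$ disjoint positive sets.

\section{A coherent sequence}\label{sec:coh}

Throughout this section and the next, $T$ is a level-special Aronszajn tree which is not special. Our aim is a coherent sequence in which we control the first difference of $e_\alpha$ and $e_\delta$ whenever $x_\alpha<_Tx_\delta$.

Fix an uncountable $A\subseteq\al$ and a map $g:T\res A\to\omega$ which is injective on chains. Fix a selector $x$ for which $\al$ is positive, and let $D$ be the club of limit points of $A$. Choose $\tau:\al\to\al$ such that, for every $\sigma<\al$, the set
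\[S_\sigma:=\{\delta\in D:\tau(\delta)=\sigma\}\]
is positive.

\begin{definition}
Let $\delta\in D$. Let $\gamma^\delta_0$ be the $\xi\in A\cap\delta$ for which $g(x_\delta\res\xi)$ is least. Let $\gamma^\delta_{n+1}$ be the $\xi\in A\cap(\gamma^\delta_n,\delta)$ for which $g(x_\delta\res\xi)$ is least. Put $k^\delta_n:=g(x_\delta\res\gamma^\delta_n)$.
\end{definition}

The labels $k^\delta_n$ are strictly increasing, so $k^\delta_n\ge n$. The ordinals $\gamma^\delta_n$ are cofinal in $\delta$, because an element $\xi$ of $A\cap\delta$ above all of them would satisfy $g(x_\delta\res\xi)>k^\delta_n$ for every $n$. For a limit ordinal $\delta\notin D$, let $\langle\gamma^\delta_n:n<\omega\rangle$ be any increasing cofinal sequence in $\delta$, and put $k^\delta_n:=n$.

\begin{lemma}\label{lem:ladder}
Let $\alpha<\delta$ be in $D$ with $x_\alpha<_Tx_\delta$, and let $n$ be least such that $\gamma^\delta_n\ge\alpha$. Then $\gamma^\alpha_i=\gamma^\delta_i$ and $k^\alpha_i=k^\delta_i$ for all $i<n$, and $k^\alpha_n>k^\delta_n$.
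\end{lemma}

\begin{proof}
Since $x_\alpha=x_\delta\res\alpha$, both ladders are obtained by minimizing the same injective function $\xi\mapsto g(x_\delta\res\xi)$. Suppose that they agree before step $i$. At step $i$ we minimize over a set $B$ for $\delta$, and over $B\cap\alpha$ for $\alpha$. If $i<n$, the minimum over $B$ is attained below $\alpha$, so the two results agree. If $i=n$, it is attained only at $\gamma^\delta_n\ge\alpha$, so the minimum over $B\cap\alpha$ is larger.
\end{proof}

We now define functions $e_\beta$ with domain $\beta$, for $\beta<\al$. Their values are pairs $e_\beta(\xi)=(w_\beta(\xi),v_\beta(\xi))$, where $w_\beta(\xi)$ is a positive integer and $v_\beta(\xi)\le\xi$. The first coordinate is a variant of Todorcevic's function $\rho_1$ \cite[Section 2.2]{To07}.

\begin{definition}\label{def:e}
Let $e_0=\emptyset$, and let $e_{\beta+1}$ extend $e_\beta$ by $e_{\beta+1}(\beta)=(1,0)$. Suppose that $\delta$ is a limit, $\xi<\delta$, and $n$ is least with $\xi<\gamma^\delta_n$. Put
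\[
e_\delta(\xi):=
\begin{cases}
\bigl(k^\delta_n,\ \min\{\tau(\delta),\xi\}\bigr)&\text{if $n>0$ and $\xi=\gamma^\delta_{n-1}$,}\\
\bigl(\max\{n,w_{\gamma^\delta_n}(\xi)\},\ v_{\gamma^\delta_n}(\xi)\bigr)&\text{otherwise.}
\end{cases}
\]
Let $R:=\{e_\beta\res\alpha:\alpha\le\beta<\al\}$, ordered by inclusion.
\end{definition}

The point of the definition is that each ladder point carries the label of the \emph{next} one.

\begin{lemma}\label{lem:coh}
Each $w_\beta$ is finite-to-one. If $\alpha<\beta$, then $e_\alpha$ and $e_\beta\res\alpha$ differ in finitely many places. The levels of $R$ are countable.
\end{lemma}

\begin{proof}
We prove the first two assertions by induction. Only a limit step $\delta$ needs attention. The ladder of $\delta$ cuts $\delta$ into intervals $I_0=[0,\gamma^\delta_0)$ and $I_n=[\gamma^\delta_{n-1},\gamma^\delta_n)$. As $w_{\gamma^\delta_n}$ is finite-to-one, $e_\delta$ agrees with $e_{\gamma^\delta_n}$ on all but finitely many points of $I_n$. Also $w_\delta\ge n$ on $I_n$. It follows that $w_\delta$ is finite-to-one. Each $\alpha<\delta$ meets only finitely many of the intervals, so coherence follows from the induction hypothesis.

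Finally, each member of $R_\alpha$ is a finite modification of $e_\alpha$ with values in the countable set $\omega\times\alpha$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $\sigma,\zeta<\al$ and $m<\omega$. For each $\delta\in S_\sigma$, let $t^0_\delta,\dots,t^{m-1}_\delta\in R_\delta$. Then there are $\alpha<\delta$ in $S_\sigma$, an ordinal $\gamma$ with $\zeta\le\gamma<\alpha$, and integers $k>l>0$ such that, for all $i<m$,
\[t^i_\alpha\res\gamma=t^i_\delta\res\gamma,\qquad t^i_\alpha(\gamma)=(k,\sigma),\qquad t^i_\delta(\gamma)=(l,\sigma).\]
\end{lemma}

\begin{proof}
For each $\delta\in S_\sigma$ above $\sigma$ and $\zeta$, choose a point $\eta(\delta)\ge\max\{\sigma,\zeta\}$ on the ladder of $\delta$ such that every $t^i_\delta$ agrees with $e_\delta$ on $[\eta(\delta),\delta)$. This is possible by Lemma \ref{lem:coh}. There is a positive $S\subseteq S_\sigma$ on which $\eta(\delta)$ has a constant value $\eta$. Since $R_\eta$ is countable, we may assume that the nodes $t^i_\delta\res\eta$ do not depend on $\delta\in S$ either.

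Pick $\alpha<\delta$ in $S$ with $x_\alpha<_Tx_\delta$, and let $n$ be as in Lemma \ref{lem:ladder}. The ordinal $\eta<\alpha$ is on the ladder of $\delta$, so $n>0$ and $\gamma:=\gamma^\delta_{n-1}$ satisfies $\eta\le\gamma<\alpha$. The function $e_\delta\res\gamma$ is determined by $\tau(\delta)$ and the pairs $(\gamma^\delta_i,k^\delta_i)$ for $i<n$. Hence $e_\alpha\res\gamma=e_\delta\res\gamma$. As $\gamma\ge\sigma$, we have $e_\alpha(\gamma)=(k^\alpha_n,\sigma)$ and $e_\delta(\gamma)=(k^\delta_n,\sigma)$, where $k^\alpha_n>k^\delta_n$. By the choice of $S$, the same equalities hold with $t^i_\alpha,t^i_\delta$ in place of $e_\alpha,e_\delta$.
\end{proof}

\section{Countryman lines and entangled lines}\label{sec:lines}

In this section we turn the sequence of Definition \ref{def:e} into linear orders. Lemma \ref{lem:key} will let us prescribe how they behave on each set $S_\sigma$ separately.

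\begin{definition}
A \emph{sign function} is a map $\eps:\al\times R\to\{1,-1\}$. Given $\eps$ and $\beta<\al$, define $z_\beta:\beta+1\to\mathbb Z$ by $z_\beta(\beta)=0$ and
\[z_\beta(\xi):=\eps\bigl(v_\beta(\xi),e_\beta\res\xi\bigr)\cdot w_\beta(\xi)\qquad(\xi<\beta).\]
For $\alpha\ne\beta$, the functions $z_\alpha$ and $z_\beta$ first differ at some $\gamma\le\min\{\alpha,\beta\}$. Put $\alpha<_\eps\beta$ if $z_\alpha(\gamma)<z_\beta(\gamma)$, and let $L_\eps:=(\al,<_\eps)$.
\end{definition}

For $\alpha\le\beta$, the function $z_\beta\res\alpha$ depends only on $e_\beta\res\alpha$. So the restrictions of the $z_\beta$ form a tree with countable levels. This tree has no uncountable branch, since each $z_\beta$ is finite-to-one. Therefore $L_\eps$ is an Aronszajn line.

\begin{lemma}\label{lem:orient}
Let $\sigma,\zeta<\al$ and $m<\omega$, and let $\mathcal F$ be an uncountable family of pairwise disjoint $m$-tuples of countable ordinals. Then there are distinct $a,b\in\mathcal F$ and an ordinal $\gamma\ge\zeta$, smaller than all their entries, such that for every sign function $\eps$ and every $i<m$,
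\[b_i<_\eps a_i\iff\eps(\sigma,e_{b_i}\res\gamma)=1.\]
\end{lemma}

\begin{proof}
For each $\delta\in S_\sigma$ choose $a^\delta\in\mathcal F$ with all entries at least $\delta$. Apply Lemma \ref{lem:key} to the nodes $t^i_\delta:=e_{a^\delta_i}\res\delta$. Take $\alpha,\delta,\gamma,k,l$ as given there, and put $a:=a^\alpha$ and $b:=a^\delta$. Then $z_{a_i}$ and $z_{b_i}$ agree below $\gamma$. Their values at $\gamma$ are $sk$ and $sl$ respectively, where $s=\eps(\sigma,e_{b_i}\res\gamma)$ and $k>l$.
\end{proof}

The next proof is Todorcevic's argument for $\rho_1$, with $\mathbb Z$ in place of $\omega$.

\begin{lemma}\label{lem:countryman}
If $\eps(\sigma,s)$ does not depend on $s$, then $L_\eps$ is a Countryman line.
\end{lemma}

\begin{proof}
By symmetry it suffices to cover $\{(\alpha,\beta):\alpha<\beta<\al\}$ by countably many chains. Let $\alpha<\beta$. By the hypothesis on $\eps$, the functions $z_\alpha$ and $z_\beta$ differ at finitely many $\xi\le\alpha$. Let $n$ be the largest absolute value that either takes at these places. Let $F$ be the finite set $\{\xi\le\alpha:|z_\alpha(\xi)|\le n\}$. On $F$ both functions have absolute value at most $n$. On the rest of $\alpha+1$ they are equal and have absolute value greater than $n$. The \emph{type} of $(\alpha,\beta)$ consists of $n$ and the list of the pairs $(z_\alpha(\xi),z_\beta(\xi))$ for $\xi\in F$, in increasing order of $\xi$. There are countably many types.

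Suppose that $(\alpha,\beta)$ and $(\alpha',\beta')$ have the same type, with finite sets $F$ and $F'$. If $\alpha=\alpha'$, the two pairs are comparable. Otherwise there is a least $\gamma\le\min\{\alpha,\alpha'\}$ such that
\[(z_\alpha(\gamma),z_\beta(\gamma))\ne(z_{\alpha'}(\gamma),z_{\beta'}(\gamma)).\]
We have $F\cap\gamma=F'\cap\gamma$, so equality of the types gives $\gamma\notin F\cap F'$. Say $\gamma\notin F'$. Then $z_{\alpha'}(\gamma)=z_{\beta'}(\gamma)$, and this value lies outside $[-n,n]$. The values $z_\alpha(\gamma)$ and $z_\beta(\gamma)$ are either equal or both in $[-n,n]$. In both cases they lie strictly on the same side of $z_{\alpha'}(\gamma)$. Thus $\alpha<_\eps\alpha'$ iff $\beta<_\eps\beta'$.
\end{proof}

When the sign does depend on the node, we can reach the opposite extreme. The following notion is due to Krueger \cite{Kr20b}.

\begin{definition}
Let $L$ be a linear order. A family $\mathcal F\subseteq L^m$ is \emph{separated} if there are $c_0,\dots,c_{m-2}\in L$ such that $a_i<_Lc_i<_La_{i+1}$ for all $a\in\mathcal F$ and $i<m-1$. We call $L$ \emph{weakly entangled} if the following holds for every $m\ge2$. Whenever $\mathcal F$ is an uncountable separated family of pairwise disjoint $m$-tuples and $I\subseteq m$, there are distinct $a,b\in\mathcal F$ with $I=\{i<m:b_i<_La_i\}$.
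\end{definition}

A weakly entangled Aronszajn line contains no Countryman line. To see this, let $Y$ be an uncountable suborder. Some point of $Y$ has uncountably many points of $Y$ on each side, since otherwise $Y$ would contain $\al$ or $\al^*$. So $Y^2$ contains an uncountable separated family of disjoint pairs. If $Y$ were Countryman, an uncountable subfamily would be a chain, and it would omit the pattern $I=\{0\}$.

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Suppose that some level-special Aronszajn tree is not special. Then:
\begin{enumerate}[{\rm (i)}]
\item there are $2^{\aleph_1}$ pairwise incompatible Countryman lines;
\item there are $2^{\aleph_1}$ pairwise incompatible weakly entangled Aronszajn lines, and none of them contains a Countryman line.
\end{enumerate}
\end{theorem}

\begin{proof}
List the finite subsets of $R$ as $Q_\sigma$, where $\sigma$ ranges over the odd countable ordinals. Let $\mathcal X$ be the family of all sets of even countable ordinals which contain $0$. For $X\in\mathcal X$ we define two sign functions, $\eps^0_X$ and $\eps^1_X$. For even $\sigma$, both take the value $1$ at $(\sigma,s)$ iff $\sigma\in X$. For odd $\sigma$, let $\eps^0_X(\sigma,s)=1$, and let
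\[\eps^1_X(\sigma,s)=1\iff s\text{ extends a member of }Q_\sigma.\]
Write $L^j_X$ for the line given by $\eps^j_X$. By Lemma \ref{lem:countryman}, each $L^0_X$ is Countryman.

We first check that $L^j_X$ and $L^j_{X'}$ are incompatible when $X\ne X'$. Let $f$ be an uncountable injective partial map from the first to the second. Its graph contains an uncountable family $\mathcal F$ of pairwise disjoint pairs. Lemma \ref{lem:orient}, applied with $\sigma\in X\mathbin{\triangle}X'$, gives two points whose order is reversed by $f$. Applied with $\sigma=0$, it gives two points whose order is preserved by $f$. So $f$ is neither increasing nor decreasing.

It remains to show that $L^1_X$ is weakly entangled. Let $\mathcal F$ be an uncountable family of pairwise disjoint $m$-tuples, separated by $c_0,\dots,c_{m-2}$, and let $I\subseteq m$. Fix a countable ordinal $\zeta$ greater than all the ordinals $c_i$. After shrinking $\mathcal F$, we may assume that all entries are at least $\zeta$, and that there are $r_0,\dots,r_{m-1}\in R_\zeta$ with $e_{a_i}\res\zeta=r_i$ for every $a\in\mathcal F$.

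The nodes $r_i$ are distinct. Indeed, suppose that $i<j$ and $r_i=r_j$. Then $z_{a_i}\res\zeta=z_{a_j}\res\zeta$, so $a_i$ and $a_j$ lie on the same side of $c_i$, contrary to separation.

Choose an odd $\sigma$ with $Q_\sigma=\{r_i:i\in I\}$, and let $a,b,\gamma$ be given by Lemma \ref{lem:orient} for $\sigma$ and $\zeta$. Then $b_i$ precedes $a_i$ in $L^1_X$ iff $e_{b_i}\res\gamma$ extends a member of $Q_\sigma$. This happens iff $i\in I$.
\end{proof}

\begin{corollary}\label{cor:AB}
Each of {\rm (A)} and {\rm (B)} implies that every level-special Aronszajn tree is special. In particular, each implies that every $\mathbb R$-embeddable Aronszajn tree is special.
\end{corollary}

\section{Special subtrees}\label{sec:sub}

We now drop the standing assumptions of Section \ref{sec:coh} and consider arbitrary Aronszajn trees. The link with Theorem \ref{thm:main} is that a Countryman suborder produces a level-special subtree. For coherent trees, a result of this kind was proved by Peng \cite{Pe}.

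\begin{lemma}\label{lem:subtree}
Let $T$ be an Aronszajn tree. If $(T,\lex)$ contains a Countryman line, then $T$ has a level-special subtree.
\end{lemma}

\begin{proof}
Let $Y\subseteq T$ be Countryman, and let $U$ be the set of nodes with uncountably many extensions in $Y$. Then $U$ is a subtree, and each of its nodes has extensions in $U$ on all higher levels.

Fix $s\in U$. Call $u\ge_Ts$ in $U$ \emph{leftmost above $s$} if it is $\lex$-least among the nodes of $U$ which extend $s$ and have the height of $u$. If $u$ is leftmost above $s$, then so is every node between $s$ and $u$. Hence the leftmost nodes above $s$ form a chain, and there are only countably many of them. The same holds for rightmost nodes. So there is an increasing sequence $\langle\gamma_\nu:\nu<\al\rangle$ such that no $u\in U_{\gamma_{\nu+1}}$ is leftmost or rightmost above $u\res\gamma_\nu$. Let $A:=\{\gamma_{\nu+1}:\nu<\al\}$.

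For $u\in U_{\gamma_{\nu+1}}$, choose $u^-\lex u\lex u^+$ in $U_{\gamma_{\nu+1}}$ extending $u\res\gamma_\nu$. Then choose $a_u,b_u\in Y$ extending $u^-$ and $u^+$ respectively. If $u<_Tv$ are in $U\res A$, then $a_v$ and $b_v$ both extend $u$. Thus $a_u\lex a_v$ and $b_v\lex b_u$, so $(a_u,b_u)$ and $(a_v,b_v)$ are incomparable in $Y^2$. A cover of $Y^2$ by countably many chains therefore gives a cover of $U\res A$ by countably many antichains.
\end{proof}

\begin{theorem}\label{thm:almost}
Statement {\rm (A)} implies that every Aronszajn tree has a special subtree. In particular, if there is an almost Suslin tree, then there is an Aronszajn line with no Countryman suborder.
\end{theorem}

\begin{proof}
Assume (A). By Lemma \ref{lem:subtree}, every Aronszajn tree has a level-special subtree $U$. By Corollary \ref{cor:AB}, $U$ is special. As $U$ meets every level, one of the countably many antichains covering it meets stationarily many levels. So no tree is almost Suslin.
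\end{proof}

To pass from subtrees to the whole tree we use either of two principles, which we recall.

An ideal $\mathcal I$ of countable subsets of a set $X$, containing the finite sets, is a \emph{P-ideal} if any countably many members of $\mathcal I$ are contained modulo finite in a single member. The dichotomy $\PID$ asserts that one of two alternatives holds for each such ideal. Either some uncountable subset of $X$ has all its countable subsets in $\mathcal I$, or $X$ is a countable union of sets with no infinite subset in $\mathcal I$. We need only the case $X=\al$. The next proof is a variant of the argument of Abraham and Todorcevic \cite{AT} for Suslin's Hypothesis.

\begin{lemma}\label{lem:pid}
$\PID$ implies that every Aronszajn tree is level-special.
\end{lemma}

\begin{proof}
Let $g:T\to\omega$ be injective on each level. For $t\in T$ and $n<\omega$, put $K_{t,n}:=\{\xi<\hht(t):g(t\res\xi)=n\}$. Let $\mathcal I$ consist of the countable subsets of $\al$ which have finite intersection with every $K_{t,n}$. For a fixed $\delta<\al$, the traces $K_{t,n}\cap\delta$ form a countable cover $\{K_j:j<\omega\}$ of $\delta$. If $A_j\in\mathcal I$ are subsets of $\delta$, then $\bigcup_j\bigl(A_j\setminus\bigcup_{i\le j}K_i\bigr)$ belongs to $\mathcal I$ and almost contains each $A_j$. So $\mathcal I$ is a P-ideal.

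Suppose that an uncountable $B\subseteq\al$ has no infinite subset in $\mathcal I$. Then each $B\cap\delta$ is covered by finitely many traces, since otherwise a diagonal choice would give such a subset. So there are $m$, integers $n_i$ $(i<m)$ and an uncountable $\Gamma\subseteq\al$ such that, for each $\delta\in\Gamma$,
\[B\cap\delta\subseteq\bigcup_{i<m}K_{t^\delta_i,n_i}\quad\text{for some nodes }t^\delta_i.\]
Fix a uniform ultrafilter on $\Gamma$. For each $\xi\in B$ there is $i<m$ such that $\xi\in K_{t^\delta_i,n_i}$ for almost all $\delta$. Let $y_\xi$ be the node of $T_\xi$ with $g(y_\xi)=n_i$. If $\xi$ and $\xi'$ receive the same $i$, then $y_\xi$ and $y_{\xi'}$ lie below a common $t^\delta_i$. This gives an uncountable chain, which is impossible.

By $\PID$, there is an uncountable $A$ all of whose countable subsets are in $\mathcal I$. For $t\in T\res A$, the number $r(t)$ of $s<_Tt$ in $T\res A$ with $g(s)=g(t)$ is finite. The map $t\mapsto(g(t),r(t))$ is injective on the chains of $T\res A$.
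\end{proof}

Next we state $\MRP$ \cite{Mo05}. Let $X$ be uncountable and let $\theta$ be a large regular cardinal. Suppose that $\Sigma$ assigns a set $\Sigma(M)\subseteq[X]^\omega$ to each $M$ in a club of countable elementary submodels of $H(\theta)$, and that:
\begin{itemize}
\item $\Sigma(M)$ is \emph{open}: each $P\in\Sigma(M)$ has a finite subset $a$ such that every $P'\in[P]^\omega$ with $a\subseteq P'$ is in $\Sigma(M)$;
\item $\Sigma(M)$ is \emph{$M$-stationary}: it meets $E\cap M$ for every club $E\subseteq[X]^\omega$ in $M$.
\end{itemize}
Then $\MRP$ provides a continuous $\in$-chain $\langle N_\xi:\xi<\al\rangle$ in $\dom(\Sigma)$ such that, for each limit $\nu$, we have $N_\xi\cap X\in\Sigma(N_\nu)$ for all large enough $\xi<\nu$. Set mappings like the one below appear in the work on the basis theorem \cite{Mo06,KLMV}.

\begin{lemma}\label{lem:mrp}
Assume $\MRP$. If every subtree of an Aronszajn tree $T$ contains a special subtree, then $T$ is special.
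\end{lemma}

\begin{proof}
Suppose not, and fix a selector $x$ for which $\al$ is positive. Let $\mathcal Z$ be the set of special subtrees of $T$, and let $X$ be the disjoint union of $\al$ and $\mathcal Z$. For $P\in[X]^\omega$, write $\alpha_P:=\sup(P\cap\al)$. For a countable $M\prec H(\theta)$ containing $T$ and $X$, with $\delta=M\cap\al$, let
\[\Sigma(M):=\{P\in[X]^\omega:\alpha_P<\delta\text{ and }x_\delta\res\alpha_P\in Z\text{ for some }Z\in\mathcal Z\cap P\}.\]
This set is open, as witnessed by $a=\{Z\}$, because $Z$ is downwards closed.

Suppose that a club $E\in M$ satisfies $E\cap M\cap\Sigma(M)=\emptyset$. Let $W$ be the set of $y\in T$ such that $y\res\alpha_P\notin Z$ whenever $P\in E$, $\alpha_P\le\hht(y)$ and $Z\in\mathcal Z\cap P$. Then $W$ is downwards closed and belongs to $M$. Every $y<_Tx_\delta$ is in $W$, since otherwise elementarity would give a witness $P$ in $E\cap M\cap\Sigma(M)$. So $W$ is uncountable, and it contains some $Z\in\mathcal Z$. Take $P\in E$ with $Z\in P$, and take $y\in Z$ of height $\alpha_P$. Then $y\notin W$, a contradiction. Hence $\Sigma(M)$ is $M$-stationary.

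Let $\langle N_\xi:\xi<\al\rangle$ be given by $\MRP$. By pressing down, there are $\xi_0$ and a positive set $S$ of limit ordinals $\delta>\xi_0$ such that $N_\delta\cap\al=\delta$ and $N_\xi\cap X\in\Sigma(N_\delta)$ whenever $\xi_0<\xi<\delta$. Put
\[S':=\{\delta\in S:x_\delta\in Z\text{ for some }Z\in\mathcal Z\cap N_\delta\}.\]
If $S'$ were positive, then by continuity of the chain and pressing down, a single $Z$ would serve for a positive set of $\delta$. This contradicts Lemma \ref{lem:ideal}(ii). So $S\setminus S'$ is positive, and it contains $\alpha<\delta$ with $x_\alpha<_Tx_\delta$. But $N_\alpha\cap X\in\Sigma(N_\delta)$ says that $x_\alpha=x_\delta\res\alpha$ belongs to a member of $\mathcal Z\cap N_\alpha$. Thus $\alpha\in S'$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:all}
Assume $\PID$ or $\MRP$. If every Aronszajn line contains a Countryman line, then every Aronszajn tree is special. Under $\PID$, the same conclusion follows from {\rm (B)}.
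\end{theorem}

\begin{proof}
Under $\PID$, combine Lemma \ref{lem:pid} with Corollary \ref{cor:AB}. Under $\MRP$, apply Theorem \ref{thm:almost} to each subtree of the given tree, and then use Lemma \ref{lem:mrp}.
\end{proof}

The theorem applies in particular when the uncountable linear orders have a basis of five elements. Indeed, let $C$ be a Countryman line. No uncountable order embeds into two of $\al$, $\al^*$, $\mathbb R$, $C$ and $C^*$. So each member of such a basis embeds into one of these five orders, and (A) follows.

Since $\PFA(T^*)$ implies $\PID$ \cite{Kr20} and $T^*$ is not special, Lemma \ref{lem:pid} and Theorem \ref{thm:main} also give the following. It contrasts with the basis theorem \cite{Mo06} and the well-quasi-ordering theorem \cite{Ma} under $\PFA$.

\begin{corollary}\label{cor:pfa}
Let $T^*$ be any almost Suslin tree, and assume $\PFA(T^*)$. Then both families of Theorem \ref{thm:main} exist. In particular, {\rm (A)} and {\rm (B)} fail, every basis for the Countryman lines has at least $2^{\aleph_1}$ elements, and the Countryman lines are not well-quasi-ordered by embeddability.
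\end{corollary}

\subsection{A non-special tree with many special subtrees}

Here we show that the conclusions of Corollary \ref{cor:AB} and Theorem \ref{thm:almost} do not by themselves make every Aronszajn tree special. Given trees $S_\eta$ and a nonempty finite set $F$ of indices, let $S_F$ be the level product $\bigotimes_{\eta\in F}S_\eta$. We begin with a variant of the usual forcing for adding a Kurepa tree.

\begin{lemma}\label{lem:prep}
Assume $\mathrm{GCH}$. There is a $\sigma$-closed, $\aleph_2$-c.c.\ forcing of size $\aleph_2$ which adds an Aronszajn tree $T$ with subtrees $S_\eta$ $(\eta<\omega_2)$ such that every $S_F$ is Suslin.
\end{lemma}

\begin{proof}
A condition is a pair $(t,f)$. Here $t\subseteq\omega^{\le\alpha}$ is countable and closed under restriction, $\alpha<\al$, and each node of $t$ has an extension in the top level $t_\alpha$. The map $f$ sends a countable subset of $\omega_2$ to nonempty subsets of $t_\alpha$. A stronger condition $(t',f')$ end-extends $t$, has $\dom(f')\supseteq\dom(f)$, and satisfies $f(\eta)=\{s\res\alpha:s\in f'(\eta)\}$ for $\eta\in\dom(f)$. A decreasing $\omega$-sequence has a lower bound, obtained if necessary by adding countably many branches as a new level. The chain condition follows from the $\Delta$-system lemma. Let $T$ be the generic tree, and let $S_\eta$ be the downward closure of the sets $f(\eta)$. By density, each node of each of these trees has incomparable extensions in that tree.

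Let $M$ be a countable elementary submodel containing a given condition and a given name, and let $\delta=M\cap\al$. An $M$-generic sequence below the condition determines $T\res\delta$, the trees $S_\eta\res\delta$ for $\eta\in M$, and the part of the name below $\delta$. For each of these trees and each of its nodes, choose a cofinal branch of that tree through the node. Make all these branches mutually generic over a countable model containing the data just determined. Use them as level $\delta$, and let $f(\eta)$ consist of the branches chosen for $S_\eta$. This gives a lower bound for the sequence.

If the name is for a cofinal branch of $T$, then by genericity no node of level $\delta$ extends its part below $\delta$. So $T$ is Aronszajn. If the name is for a maximal antichain of $S_F$, then its part below $\delta$ is maximal in $S_F\res\delta$. By mutual genericity, every node of $(S_F)_\delta$ extends a member of that part. So the antichain is countable.
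\end{proof}

\begin{theorem}\label{thm:sharp}
It is consistent, relative to $\ZFC$, that there is a non-special Aronszajn tree, although every Aronszajn tree has a special subtree and every level-special Aronszajn tree is special.
\end{theorem}

\begin{proof}
Over the model of Lemma \ref{lem:prep}, we define a finite support iteration $\langle\mathbb P_\nu:\nu\le\omega_2\rangle$. Each iterand is the c.c.c.\ poset of finite specializing maps for some Aronszajn tree \cite{BMR}. We also define a continuous increasing sequence of sets $B_\nu\subseteq\omega_2$ $(\nu<\omega_2)$ of size at most $\aleph_1$, starting with $B_0=\emptyset$. We maintain that $\mathbb P_\nu\times S_F$ is c.c.c.\ whenever $F\cap B_\nu=\emptyset$. This passes through limit stages, by the iteration theorem for the c.c.c.\ applied in the extension by $S_F$.

At stage $\nu$, bookkeeping presents an Aronszajn tree $U$. Suppose first that no $S_F$ with $F\cap B_\nu=\emptyset$ can add a cofinal branch to $U$. Then we specialize $U':=U$. Otherwise, choose such an $F$, a node $p\in S_F$, and a name $\dot b$ which $p$ forces to be a cofinal branch. We specialize the subtree
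\[U':=\{u\in U:\text{some extension of $p$ forces }u\in\dot b\}.\]
By the c.c.c., a countable set from the initial model covers all possible values of $F$. We add this set to $B_\nu$ to obtain $B_{\nu+1}$.

Let $F'\cap B_{\nu+1}=\emptyset$. To maintain the hypothesis, it is enough to see that $U'$ remains Aronszajn after forcing with $S_{F'}$. Only the second case needs an argument. As $U$ is Aronszajn at stage $\nu$, each extension of $p$ has two further extensions which force incomparable nodes into $\dot b$. So if $d$ is a cofinal branch of $U'$ in the extension by $S_{F'}$, then $p$ forces $\dot b\ne d$ over that model. The tree $S_F$ is still c.c.c.\ there, because $S_{F\cup F'}$ is Suslin. Hence $p$ forces that some fixed node of $d$ is not in $\dot b$. This contradicts the definition of $U'$.

We arrange that every Aronszajn tree of the final model is presented at cofinally many stages. Each such tree then has a special subtree. If it is level-special, it is presented at a stage where this is already witnessed. No c.c.c.\ forcing can add a cofinal branch to it at that stage, so it is specialized.

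We check that $T$ remains Aronszajn. The iterands have c.c.c.\ squares, so they add no cofinal branches to it. Suppose that a branch first appears at a limit stage $\lambda$. Take conditions deciding its nodes on uncountably many levels, whose supports form a $\Delta$-system with root below some $\nu<\lambda$. Some $\mathbb P_\nu$-generic filter contains the restrictions of uncountably many of them. The corresponding nodes form an uncountable chain at stage $\nu$, a contradiction.

Finally, $T$ is not special. A specializing map would appear at some stage $\nu<\omega_2$, where $S_\eta$ is still Suslin for every $\eta\notin B_\nu$.
\end{proof}

\section{Concluding remarks and questions}

Does (A), or the existence of a five element basis, imply in $\ZFC$ alone that every Aronszajn tree is special? We have not been able to decide this. In a model giving a negative answer, both $\PID$ and $\MRP$ would fail. The non-special tree would have to resemble the one in Theorem \ref{thm:sharp}: it would not be level-special, and each of its subtrees would contain a special subtree.

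Hru\v s\'ak and Mart\'inez-Ranero \cite{HM} obtained non-special coherent trees from guessing principles for ladder systems. Section \ref{sec:coh} goes from a non-special tree to a labelled ladder system. Does the existence of a non-special level-special Aronszajn tree imply the existence of a coherent one?

Corollary \ref{cor:pfa} shows that the basis theorem and the well-quasi-ordering theorem for Aronszajn lines fail under $\PFA(T^*)$. Does $\PFA(T^*)$ also rule out a universal Aronszajn line?

\end{document}
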